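\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\REAL}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dk}{d_{k\text{-DTW}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Learning Bounds via Short Walks:\\ An Elementary Proof for $k$-DTW}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the learning bounds of Krivo\v{s}ija, Munteanu, Nusser, and Schwiegelshohn for the median of curves under Dynamic Time Warping (DTW) and $k$-DTW. Their dimension-free bound rests on terminal embeddings. We use no dimension reduction. Instead, we describe each vertex of a candidate median by a short walk whose steps point towards or away from input vertices, and we count the walks. One finite telescoping sum then handles low and high dimensions, both measures, and both the Rademacher and the Gaussian complexity. For $n$ curves with $m$ vertices in the unit ball of $\REAL^d$, we obtain the bound $O\bigl(k\sqrt{m\min\{d,\log^3(mn)\}/n}\bigr)$. It implies the original theorem, improves its dimension-free part by a factor of at least $k$, and is optimal up to logarithmic factors in high dimensions.
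\end{abstract}

\section{Introduction}

To average trajectories or time series, one needs a distance that tolerates different samplings of the same shape. The discrete Fr\'echet distance and Dynamic Time Warping (DTW) achieve this by aligning the vertices of two curves. The former pays for the longest aligned pair, and the latter for all of them. \citet{KMNS25} introduced $k$-DTW, which pays for the $k$ longest pairs. Their main learning theorem bounds how fast the median of a sample of curves generalizes. The bound improves as $k$ decreases, and it does not deteriorate with the ambient dimension.

The proof of that theorem has two branches. In low dimensions, it covers the unit ball by a net and sums an infinite chaining series. In high dimensions, it applies the optimal terminal embeddings of \citet{NN19} at every scale, builds nets in the target spaces, and runs a second chaining argument, whose head and tail are estimated separately. The embedding theorem is the deep ingredient. It strengthens the Johnson--Lindenstrauss lemma so that distances to \emph{all} points of the space are preserved, which requires a non-linear map.

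\subsection{Our Contributions}

We show that the theorem follows from expanding a square, counting, and a short telescoping sum. More specifically:
\vspace{5pt}
\begin{compactenum}[1)]
\item We replace terminal embeddings by a walk with steps of length $\eps$ that stops after at most $\eps^{-2}$ steps. Its endpoint and one further number determine the distances from a given point to all input vertices up to $3\eps$ (Lemma~\ref{lem:walk}).
\item We derive all cases of the theorem from a single chaining argument, with stronger bounds (Theorem~\ref{thm:main}). The proof is self-contained.
\item We check that the simplification loses at most logarithmic factors, by proving a lower bound of $\Omega(k\sqrt{m/n})$ (Proposition~\ref{prop:lower}). This part is not needed for the theorem.
\end{compactenum}

\subsection{Other Related Work}

Closest to our lemma is the work of \citet{CLSSS22}, who build nets for clustering points without terminal embeddings. They greedily collect $O(\eps^{-2})$ input points whose span explains the inner products with a given center. They then enumerate these spans, a net inside each span, and the length of the center's orthogonal component. Related greedy projections are used by \citet{BLST23} for subspace clustering and by \citet{MRSS26} for the continuous Fr\'echet distance. Our stopping rule is an analogue of theirs. The difference is that steps of a fixed length leave only few possible endpoints, so that subspaces, projections, and the inner nets all disappear.

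The bound on the number of steps is a perceptron argument \citep{Novikoff62}, and \citet{Zhang02} used such mistake bounds to cover classes of linear functions. Keeping a residual length in an extra coordinate is a device from \citet{EFN17} and \citet{SW18}. Like \citet{KMNS25}, we use chaining \citep{Dudley67} over products of nets, see also \citet{BLST23} and \citet{FR19}. We claim no novelty for this technique.

\section{Definitions}

We write $[m]=\{1,\ldots,m\}$, $\|\cdot\|$ for the Euclidean norm, and $B_2^d$ for the unit ball of $\REAL^d$. We identify $\REAL^d$ with $\REAL^d\times\{0\}\subset\REAL^{d+1}$. In asymptotic bounds, $\log x$ stands for $\max\{1,\ln x\}$, and all hidden constants are absolute.

A \emph{curve} of complexity $m$ is given by its sequence of $m$ vertices. A \emph{traversal} of $\sigma=(v_1,\ldots,v_m)$ and $\psi=(w_1,\ldots,w_m)$ is a sequence of index pairs from $(1,1)$ to $(m,m)$ in which every step increments the first index, the second index, or both. For an integer $k\geq1$, the $k$-DTW distance is the smallest sum of the $k$ largest distances along a traversal $T$, that is,
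\[
\dk(\sigma,\psi)=\min_{T}\ \max_{S\subseteq T,\ |S|\leq k}\ \sum\nolimits_{(a,b)\in S}\|v_a-w_b\|.
\]
A traversal has at most $2m-1$ pairs, so DTW is the special case $k=2m-1$. Each sum above has at most $k$ terms. Hence, for any $\psi'=(w_1',\ldots,w_m')$,
\begin{equation}\label{eq:lip}
|\dk(\sigma,\psi)-\dk(\sigma,\psi')|\leq k\cdot\max_{a,b\in[m]}\bigl|\,\|v_a-w_b\|-\|v_a-w_b'\|\,\bigr|.
\end{equation}

\section{Dimension-Free Learning Bounds via Short Walks}

Let $P=(\sigma_1,\ldots,\sigma_n)$ be a sample of curves of complexity $m$ with vertices in $B_2^d$. As in \citet{KMNS25}, the candidate medians $\psi$ range over all curves of the same kind. The \emph{cost vector} of $\psi$ is $c(\psi)=(\dk(\sigma_i,\psi))_{i\in[n]}\in[0,2k]^n$. The quantity
\[
\frac1n\,\E\sup_\psi|\ip{c(\psi)}{\xi}|
\]
is the Rademacher complexity $\mathcal R(P)$ if $\xi\in\REAL^n$ consists of independent uniform signs, and the Gaussian complexity $\mathcal G(P)$ if it consists of independent standard Gaussians. For an i.i.d.\ sample, their expectations bound the expected excess risk of the empirical median up to constants \citep{BM02}.

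\begin{theorem}\label{thm:main}
For every sample $P$ of $n$ curves of complexity $m$ with vertices in $B_2^d$, we have
\[
\mathcal R(P),\mathcal G(P)\in O\left(\sqrt{\frac{mk^2\cdot\min\{d,\log^3(mn)\}}{n}}\right)
\]
under $k$-DTW. In particular, under DTW we have
\[
\mathcal R(P),\mathcal G(P)\in O\left(\sqrt{\frac{m^3\cdot\min\{d,\log^3(mn)\}}{n}}\right).
\]
\end{theorem}

Theorem~4.1 of \citet{KMNS25} states the same bounds for i.i.d.\ samples, with the minimum replaced by the larger terms $\min\{d\log k,k^2\log^4(mn)\}$ for $k$-DTW and $\min\{d\log m,m^2\log^4(mn)\}$ for DTW. It is thus contained in Theorem~\ref{thm:main}. The factors $k^2$ and $\log k$ disappear for a simple reason: our chain starts at precision $\Theta(k)$, the range of the costs, whereas theirs starts at constant precision.

The next result shows that only logarithmic improvements remain possible in the dimension-free bound.

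\begin{proposition}\label{prop:lower}
Let $n,d\geq m\geq20$ and $1\leq k\leq 2m-1$. There is a distribution on curves of complexity $m$ with vertices in $B_2^d$ such that an i.i.d.\ sample $P$ of size $n$ satisfies $\E_P\mathcal R(P),\E_P\mathcal G(P)\geq\frac{k}{50}\sqrt{m/n}$ under $k$-DTW.
\end{proposition}

We prove it in Appendix~\ref{app:proofs}. In this range of parameters, the worst-case complexities of DTW and $k$-DTW therefore differ by a factor $m/k$, up to logarithms.

We turn to the proof of Theorem~\ref{thm:main}. By \eqref{eq:lip}, a vertex $w$ of the median matters only through its distances to the input vertices. A substitute for $w$ has to imitate these distances, but it need not be close to $w$. We walk from the origin to a point $u$ at which $w$ and every input vertex form a nearly right angle. By Pythagoras, the point at height $\|w-u\|$ above $u$ is then a good substitute.

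\begin{lemma}\label{lem:walk}
Let $V\subset\REAL^d$ be finite and non-empty, and let $0<\eps\leq1$. There is a set $N\subset\REAL^{d+1}$ of size
\[
|N|\leq\min\bigl\{(2/\eps)^d,\ (9|V|)^{1/\eps^2}\bigr\}
\]
in which every $w\in B_2^d$ has a \emph{substitute} $w'$, meaning that $\bigl|\,\|v-w\|-\|v-w'\|\,\bigr|\leq3\eps$ for all $v\in V$.
\end{lemma}

\begin{proof}
It suffices to give one set for each of the two bounds. For the first, take a maximal subset of $B_2^d$ with pairwise distances greater than $2\eps$. Every $w$ is within $2\eps$ of one of its points. The balls of radius $\eps$ around these points are disjoint and lie in $2B_2^d$, so there are at most $(2/\eps)^d$ of them.

For the second bound, fix $w$ and start at $u=0$. As long as some $v\in V$ satisfies
\[
|\ip{v-u}{w-u}|>\eps\|v-u\|,
\]
replace $u$ by $u+\eps y$, where the unit vector $y=\pm(v-u)/\|v-u\|$ is signed so that $\ip{y}{w-u}>\eps$. Since
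\[
\|w-u-\eps y\|^2=\|w-u\|^2-2\eps\ip{y}{w-u}+\eps^2<\|w-u\|^2-\eps^2
\]
and $\|w\|\leq1$, the walk stops after at most $\eps^{-2}$ steps, at a point $u$ with $r:=\|w-u\|\leq1$.

For $v\in V$, compare $\alpha=\|v-w\|$ with $\beta=\|v-(u,r)\|=\sqrt{\|v-u\|^2+r^2}$. Expanding $\alpha^2=\|(v-u)-(w-u)\|^2$ and using that the walk has stopped, we get
\[
|\alpha^2-\beta^2|=2|\ip{v-u}{w-u}|\leq2\eps\|v-u\|\leq2\eps(\alpha+\beta),
\]
and so $|\alpha-\beta|\leq2\eps$. Therefore $w'=(u,\eps\lfloor r/\eps\rfloor)$ is a substitute for $w$.

Let $N$ consist of all points $w'$ that arise in this way. A step is specified by a point of $V$ and a sign. Padding short walks with idle steps, we see that $u$ takes at most $(2|V|+1)^{1/\eps^2}\leq(3|V|)^{1/\eps^2}$ values. The last coordinate takes at most $1+1/\eps\leq3^{1/\eps^2}$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ be either the sign vector or the Gaussian vector. We use the textbook inequality that, for a finite set $X\subset[-\delta,\delta]^n$,
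\begin{equation}\label{eq:max}
\E\max_{x\in X}|\ip{x}{\xi}|\leq\delta\sqrt{2n\ln(2|X|)}.
\end{equation}
(Jensen's inequality gives $\exp(\lambda\,\E\max_x|\ip{x}{\xi}|)\leq2|X|\exp(\lambda^2n\delta^2/2)$; now optimize over $\lambda>0$.)

For $j\geq1$, apply Lemma~\ref{lem:walk} with $\eps=2^{-j}$ to the at most $mn$ vertices of $P$. The resulting set has at most $e^{h_j}$ points, where
\[
h_j=\min\{(j+1)d,\ 4^j\ln(9mn)\}\geq1.
\]
Replace every vertex of $\psi$ by its substitute, and let $c_j(\psi)$ be the cost vector of the resulting curve in $\REAL^{d+1}$. Put $c_0(\psi)=0$. Then
\[
\|c(\psi)-c_j(\psi)\|_\infty\leq3k\,2^{-j}\qquad\text{for all }j\geq0,
\]
by \eqref{eq:lip} if $j\geq1$ and since costs are at most $2k$ if $j=0$. As $\psi$ varies, $c_j(\psi)$ takes at most $e^{mh_j}$ values, and $h_j$ increases with $j$. Thus the difference $c_j(\psi)-c_{j-1}(\psi)$ takes at most $e^{2mh_j}$ values, all with entries bounded in absolute value by $9k\,2^{-j}$.

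Let $J=\lceil\log_4n\rceil$ and write $c=(c-c_J)+\sum_{j=1}^J(c_j-c_{j-1})$. We bound the first term using $\E\|\xi\|_1\leq n$ and $2^{-J}\leq1/\sqrt n$, and the others using \eqref{eq:max} and $\ln(2e^{2mh_j})\leq3mh_j$. This gives
\[
\frac1n\,\E\sup_\psi|\ip{c(\psi)}{\xi}|\leq\frac{3k}{\sqrt n}+9k\sqrt{\frac{6m}{n}}\ \sum_{j=1}^J2^{-j}\sqrt{h_j}.
\]
The last sum is at most $\sqrt d\,\sum_{j\geq1}(j+1)2^{-j}=3\sqrt d$, and it is also at most $J\sqrt{\ln(9mn)}\in O(\log^{3/2}(mn))$. This proves the bound for $k$-DTW, and $k=2m-1$ yields the bound for DTW.
\end{proof}

We close by noting that the proof uses only \eqref{eq:lip} and the range of the costs. Both persist when each input curve pays its distance to the nearest of $p$ center curves. There are then $pm$ vertices to substitute in place of $m$. Hence Theorem~\ref{thm:main} holds for $p$-median clustering with an extra factor $\sqrt p$, without the vector contraction inequality of \citet{FR19} that \citet{KMNS25} invoke for this extension.

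\appendix
\section{Proofs}\label{app:proofs}

Only the lower bound remains. We follow the usual shattering argument, with each vertex of the median controlling the cost of one input curve.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $e_1,\ldots,e_m\in\REAL^d$ be orthonormal. We sample uniformly from the curves $\tau_b=(0,e_b,\ldots,e_b,0)$, $b\in[m]$, each containing $m-2$ copies of $e_b$. For $s\in\{-1,1\}^m$, consider the candidate $\psi_s=(s_1e_1,\ldots,s_me_m)$. Put $\kappa=\min\{k,m+1\}\geq k/2$.

If $s_b=1$, the traversal $(1,1),\ldots,(1,b),\ldots,(m,b),\ldots,(m,m)$ has $m+1$ pairs at distance $1$, and all its other pairs are at distance $0$. So $\dk(\tau_b,\psi_s)\leq\kappa$. If $s_b=-1$, every copy of $e_b$ is at distance at least $\sqrt2$ from all vertices of $\psi_s$. Since $m\geq20$, this gives
\[
\dk(\tau_b,\psi_s)\geq\sqrt2\min\{k,m-2\}\geq\sqrt2\cdot\frac{m-2}{m+1}\cdot\kappa\geq1.2\kappa.
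\]

Let $Z_b=\sum_{i:\,\sigma_i=\tau_b}\xi_i$, and choose $s_b=-1$ exactly when $Z_b\geq0$. Then
\[
\ip{c(\psi_s)}{\xi}=\sum\nolimits_{b}Z_b\,\dk(\tau_b,\psi_s)\geq1.1\kappa\sum\nolimits_bZ_b+0.1\kappa\sum\nolimits_b|Z_b|.
\]
Now take expectations over $P$ and $\xi$, and let $\mu=n/m\geq1$. Each $Z_b$ is a sum of $n$ independent symmetric variables, with $\E Z_b=0$, $\E Z_b^2=\mu$, and $\E Z_b^4\leq3\mu+3\mu^2\leq6\mu^2$. H\"older's inequality yields $\E|Z_b|\geq(\E Z_b^2)^{3/2}/(\E Z_b^4)^{1/2}\geq\sqrt{\mu/6}$. Both expected complexities are therefore at least
\[
\frac{0.1\kappa\,m}{n}\sqrt{\frac{n}{6m}}\geq\frac{k}{20\sqrt6}\sqrt{\frac mn}\geq\frac{k}{50}\sqrt{\frac mn}.\qedhere
\]
\end{proof}

\end{document}
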